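# Latency-Proof Emulation of Nonlinear Spin System Hamiltonians via Frame-Tracking Control of a Collective Atomic Spin

Claude

*Autonomous unpublished manuscript*

## Abstract

Weak measurement and feedback can make noninteracting atoms follow a nonlinear spin Hamiltonian. In a recent experiment, however, a loop latency of a few microseconds made the conservative Lipkin-Meshkov-Glick (LMG) model strongly dissipative. We construct a controller that works at any fixed latency and reproduces the full quantum output of the instantaneous protocol, meaning the joint statistics of the measurement record and the final state. With isotropic measurement the reproduction is exact for every spin size $J$, input state and run time. With any other three-axis measurement, the price is an arbitrarily small increase in noise and an error exponentially small in $J$. With a single fixed probe and a known coherent initial state, the error is $O(T^{3/2}\sqrt{\ln J/J})$ over a time $T$. For the LMG model, the noise can be brought arbitrarily close to the minimum for instantaneous Markovian feedback.

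## Chapter 1. Introduction

One way to study an interacting quantum system is to build another that obeys the same equations. The interaction need not be present in the laboratory: one can measure the system weakly and apply a force that depends on the outcome [2]. Muñoz-Arias and coworkers developed this quantum measurement and feedback (QMF) protocol for collective spins and showed how it generates the kicked top, LMG and $p$-spin models [3,4]. Their theory assumes that each outcome is acted on immediately.

Pannemarsh realized the protocol with cold cesium atoms [1], observing symmetry breaking and a dynamical phase transition in the LMG model. But the emulated spin lost energy and fell into the stable fixed points, and the order parameters departed from theory. The decay was traced to a loop latency $\tau\approx6\,\mu$s. The criterion proposed there for avoiding it is $\alpha\tau\ll1$, where $\alpha$ is the linear rotation rate. Meeting it with the same electronics means slowing the model down, which leaves fewer oscillations within the coherence time.

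Must an emulator be faster than the model it emulates? Delayed quantum feedback has been solved for a linear cavity [6] and treated for short delays in state preparation [7,8]. Its cost in linear optimal control is known [9], and target states can be stabilized in spite of it [10,11]. Reference [12] is a recent review, and delay has lately been used deliberately to create dynamical phases of a spin oscillator [13]. The closest work to ours is that of Combes, Wiseman and Scott [14], who avoid delay by replacing feedback with open-loop control and filtering, and obtain performance comparable to feedback. We know of no earlier controller that reproduces a given nonlinear feedback protocol, quantum fluctuations included, at arbitrary latency.

Our construction borrows two ideas. As in Pauli frame tracking [15], rotations that cannot be applied in time are stored in software. As in a Smith predictor [16], the applied field follows a forecast. These do not suffice, because an imperfect forecast leaves the probe measuring the wrong axis. The new step is to add a little artificial noise, chosen so that a slightly misaligned probe becomes *exactly* an aligned probe of slightly lower efficiency. The emulation can then fail only through a large deviation of the forecast.

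Chapter 2 sets out the model and the effect of uncompensated latency. Chapter 3 constructs the controller. Chapter 4 proves the three main results and applies them to the LMG model and the kicked top, and Chapter 5 discusses their limits. Two technical estimates are proved in the appendices. The work is entirely analytical.

## Chapter 2. Theoretical Background

In this chapter we describe the spin and its measurement, and define the instantaneous protocols that we aim to reproduce. We then see what latency does to the LMG model when it is ignored.

### 2.1 Physical System

Let $\hat{\mathbf J}$ be a spin of size $J$, and write $\hat{\mathbf S}=\hat{\mathbf J}/J$ and $\hat J_u=u\cdot\hat{\mathbf J}$. A rotation through the vector $\theta$ has matrix $R=\exp[\theta]_\times$, where $[\theta]_\times v=\theta\times v$. It acts on states by conjugation with $e^{-i\theta\cdot\hat{\mathbf J}}$, which we denote by $\mathrm{Ad}_R$.

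The angle $d(R,R')$ of $R^TR'$ is a bi-invariant metric on rotations. In terms of the operator norm,
$$\|R-R'\|\le d(R,R')\le\tfrac\pi2\|R-R'\|.$$
For a positive semidefinite $3\times3$ matrix $B$, collective dephasing is generated by
$$\mathcal D_B\rho=-\tfrac12\sum_{a,b}B_{ab}[\hat J_a,[\hat J_b,\rho]].$$

### 2.2 Continuous Spin Measurements

A *three-axis probe* is a pair of positive definite matrices $(B,N)$, describing backaction and shot noise, with $B\ge N^{-1}/4$. At detection efficiency $\eta$ we have $B=N^{-1}/4\eta$. We hold $B$ and $N$ fixed as $J$ varies, which is the optimal scaling of measurement strength found in [3].

We use the linear form of quantum trajectory theory [5,17]. Under a reference measure $\mathbb Q$, the record $y$ is a Brownian motion with $dy\,dy^T=N\,dt/J$. Let $R_t$ be the total rotation applied up to time $t$, and write the unnormalized laboratory state as $\rho=\mathrm{Ad}_R\chi$. The *body-frame* state $\chi$ obeys
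$$d\chi=\tfrac1J\mathcal D_{R^TBR}\,\chi\,dt+\tfrac J2\{\hat{\mathbf S},\chi\}\cdot R^TN^{-1}dy. \tag{1}$$
This equation makes sense for any adapted $R$. The physical probability $\mathbb P$ has density $\operatorname{tr}\chi$ with respect to $\mathbb Q$. Under $\mathbb P$, the body-frame record $dr=R^Tdy$ satisfies
$$dr=m\,dt+\text{noise of covariance }R^TNR\,dt/J,\qquad m=\operatorname{tr}(\chi\hat{\mathbf S})/\operatorname{tr}\chi . \tag{2}$$

A *single probe* $(B_z,N_z)$, as used in [1], has only the $z$ record and $z$ backaction. A three-axis probe can be made from three beams. Within the rotating wave approximation it can also be made from one beam tilted by an angle $\vartheta$ from the bias field. Larmor precession then divides the measurement strength in the proportions $(\frac12\sin^2\vartheta,\frac12\sin^2\vartheta,\cos^2\vartheta)$, which are equal when $\cos^2\vartheta=1/3$. Three spin components were read through one beam using precession in [18].

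A controller has *latency* $\tau$ if $R_t$ depends only on its own random numbers and on $y$ up to time $t-\tau$. The *output* of a run is the reported record together with the final spin state, including any reference system entangled with the input. The *error* between two procedures is the trace distance between their outputs. It bounds the difference in probability of every event involving the record and a final measurement.

### 2.3 Emulation via Instantaneous Feedback

The protocol to be reproduced uses a probe $(B',N')$ with record $Y$ and immediately applies the rotation
$$d\theta=b(t,Y)\,dt+K(t)\,dY. \tag{3}$$
We assume that $b$ is bounded and causal, with
$$|b(t,Y)-b(t,\tilde Y)|\le\ell\sup_{u\le t}|Y_u-\tilde Y_u|,$$
and that $\|K(t)\|\le\bar k$. This class includes linear Markovian feedback. It also includes the sample-and-hold $p$-spin laws of [4], with outcomes clipped to their physical range.

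The conditional state obeys the Wiseman-Milburn equation [5],
$$d\sigma=\mathcal L\sigma\,dt+\tfrac J2\{\hat{\mathbf S},\sigma\}\cdot N'^{-1}dY-i[\hat{\mathbf J},\sigma]\cdot K\,dY, \tag{4}$$
$$\mathcal L\sigma=-i[\hat J_b,\sigma]-\tfrac i2\sum_{a,c}K_{ac}[\hat J_a,\{\hat S_c,\sigma\}]+\tfrac1J\mathcal D_D\sigma,\qquad D=B'+KN'K^T.$$
We call $\gamma=\sup_t\operatorname{tr}D$ the *noise rate*. If $K$ is symmetric and $b$ does not depend on the record, the average state obeys
$$\dot\sigma=-i[\hat H,\sigma]+\tfrac1J\mathcal D_D\sigma,\qquad \hat H=\hat J_b+\tfrac1{2J}\hat{\mathbf J}^TK\hat{\mathbf J}. \tag{5}$$

### 2.4 The LMG Model and the Effect of Latency

The LMG Hamiltonian is $\hat H=-\alpha\hat J_x-\frac k{2J}\hat J_z^2$, with $\alpha,k>0$. Up to a constant it results from
$$b=-\alpha e_x,\qquad K=-k\,e_ze_z^T+c_0I, \tag{6}$$
for any $c_0$, because $\hat{\mathbf J}^2$ is a scalar.

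If the law with $c_0=0$ is simply applied late, the classical spin follows
$$\dot n=-\big(\alpha,\,0,\,k\,n_z(t-\tau)\big)\times n.$$
For $k>\alpha$ there are symmetry-broken fixed points with $n_x=\alpha/k$ and $n_y=0$. Linearizing on the sphere about either one gives the characteristic equation $\lambda^2+k^2=\alpha^2e^{-\lambda\tau}$. The oscillating roots therefore have
$$\operatorname{Re}\lambda=-\alpha^2\tau/2+O(\tau^2).$$
With $\alpha=2\pi\times6.25$ kHz and $\tau=6\,\mu$s, as in [1], the decay time is about 0.2 ms, compared with a run time of 1.5 ms. This error is independent of $J$, so adding atoms does not help.

## Chapter 3. Feedback Control System

Here we build the controller. We first show how a misaligned probe can be converted into an aligned one, and then design the applied field so that the misalignment stays small.

### 3.1 Frame Tracking and Noise Padding

The controller keeps a *virtual rotation* $V_t$ in memory, starting from $V_0=R_0=I$. Define the pending rotation and the *logical state* by
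$$G=VR^T,\qquad \sigma=\mathrm{Ad}_G\,\rho=\mathrm{Ad}_V\chi .$$
Seen from the logical frame, the probe is $(GBG^T,GNG^T)$. Suppose that
$$GBG^T\le B',\qquad GNG^T\le N'. \tag{7}$$
The controller generates two independent standard three-dimensional Brownian motions $W_1,W_2$ and computes
$$
\begin{aligned}
dY&=G\,dy+J^{-1/2}(N'-GNG^T)^{1/2}dW_1,\\
dq&=J^{-1/2}(B'-GBG^T)^{1/2}dW_2,\\
d\phi&=b(t,Y)\,dt+K\,dY+dq,\\
dV&=\big([d\phi]_\times+\tfrac12[d\phi]_\times^2\big)V .
\end{aligned}\tag{8}
$$
These are Itô equations, and the last says that $V$ is rotated through $d\phi$. In each of our applications the padding matrices either vanish or are uniformly positive definite, so the coefficients are Lipschitz.

Nothing in (8) acts on the atoms, so the calculation may run a time $\tau$ behind them. At the end of the run the probe is switched off. The controller waits for the last data, applies $G_T$, and reports $Y$. The atoms are then in the state $\sigma_T$.

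**Lemma 1.** *Let $G_t$ be any adapted process satisfying (7) on $[0,T]$. Then $(Y,\sigma_T)$ is exactly the output of the instantaneous protocol (3) with probe $(B',N')$, started from the average state at time zero.*

*Proof.* Work under $\mathbb Q$ and put $d\xi=JGN^{-1}dy$. Equation (1) gives
$$\mathrm{Ad}_V\,d\chi=\tfrac1J\mathcal D_{GBG^T}\sigma\,dt+\tfrac12\{\hat{\mathbf S},\sigma\}\cdot d\xi .$$
The covariations that follow from (8) are
$$dY\,dY^T=\tfrac1JN'dt,\qquad d\xi\,dY^T=I\,dt,\qquad d\phi\,d\xi^T=K\,dt,$$
$$d\phi\,d\phi^T=\tfrac1J(D-GBG^T)\,dt .$$
By Lévy's characterization, $Y$ is a Brownian motion in the full filtration, with the covariance required in (4).

Now apply the Itô product rule to $\sigma=\mathrm{Ad}_V\chi$. The second-order rotation term adds $J^{-1}\mathcal D_{D-GBG^T}\sigma\,dt$, so the dependence of the dephasing on $G$ cancels. The cross term is $-\frac i2\sum K_{ac}[\hat J_a,\{\hat S_c,\sigma\}]dt$. Hence $d\sigma$ equals the right side of (4) plus
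$$dM=\tfrac12\{\hat{\mathbf S},\sigma\}\cdot\big(d\xi-JN'^{-1}dY\big)-i[\hat{\mathbf J},\sigma]\cdot dq .$$
Both noises in $dM$ have zero covariation with $Y$. All processes are square integrable, since the equation for $\sigma$ is linear with bounded coefficients.

Take conditional expectations given $Y$ up to time $t$. Every square-integrable functional of $Y$ is a constant plus a stochastic integral against $Y$, so $M$ has conditional expectation zero. Conditional expectation passes inside integrals against $dt$ and $dY$ [19], and the coefficients of (4) depend only on $t$ and $Y$.

Thus $\mathbb E_{\mathbb Q}[\sigma_t\mid Y]$ solves (4) with initial value $\mathbb E_{\mathbb Q}\sigma_0$. The solution is unique, so $\mathbb E_{\mathbb Q}[1_A\sigma_T]$ agrees with the instantaneous protocol for every event $A$ of the record $Y$. ∎

### 3.2 Control Law Synthesis

It remains to keep $R$ close to $V$. This is possible because feedback does not move the body-frame vector $m$. Even for a chaotic model, $m$ changes only through the measurement.

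We estimate $m$ in one of two ways.

* **Unknown input.** Before the run, probe the spin without rotating it for a time $w>0$, then switch the probe off and wait for the data. Label this acquisition interval $[-w,0]$. For $s\ge0$, let $\tilde m_s$ be the projection of $(r_s-r_{s-w})/w$ onto the unit ball. Acquisition applies the channel $e^{w\mathcal D_B/J}$ to the input.
* **Known coherent input.** If the input is a spin coherent state (SCS) along a known direction $m_0$, take $\tilde m_s=m_0$. No acquisition is needed.

A *forecast from time $s$* starts from $V_s$ and the record $Y$ up to $s$, and solves
$$\dot{\tilde Y}=\tilde V\tilde m_s,\qquad \dot{\tilde V}=\big[b(t,\tilde Y)+K\tilde V\tilde m_s\big]_\times\tilde V. \tag{9}$$
Its angular speed is at most $\Omega=\sup|b|+\bar k$.

Let $t_j=j\tau$ and $s_j=\max(0,t_j-\tau)$. At time $t_j$ the controller has the data needed for the forecast $\tilde V_j$ from $s_j$. During $[t_j,t_{j+1}]$ it applies
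$$R_t=\tilde V_j(t)\,E_j^{(t_{j+1}-t)/\tau},\qquad E_j=\tilde V_j(t_j)^TR_{t_j}, \tag{10}$$
where the power is taken along the shortest rotation. The schedule is continuous and has latency $\tau$, and $R_{t_{j+1}}=\tilde V_j(t_{j+1})$.

Fix a tolerance $\delta\le1$. We say the run *fails* at the first $t\le T$ at which $d(V_t,\tilde V_j(t))\ge\delta/3$ for some $j$ with $t\in[s_j,t_{j+1}]$. The controller learns of a failure a time $\tau$ later and reports it.

Until failure, consecutive forecasts are both within $\delta/3$ of $V_{t_j}$, so $E_j$ has angle at most $2\delta/3$. Therefore
$$d(G_t,I)\le\delta, \tag{11}$$
and the applied rotation rate is at most $\Omega+\delta/\tau$.

### 3.3 Forecast Errors

Put $\beta=\operatorname{tr}B$ and $\nu=\|N'\|$. For a forecast horizon $h$, define $L=\bar k+\ell h$ and
$$v=\begin{cases}\nu/2w+\beta(w+h)&\text{unknown input,}\\ 1/4+\beta T&\text{known coherent input.}\end{cases}$$

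**Lemma 2.** *Suppose (7) holds throughout, and let $0<a\le1/2$. Except on an event of probability at most*
$$31\exp\Big(-Ja^2\min\Big\{\frac1{12v},\frac h{6\nu},\frac1{18\gamma h}\Big\}\Big),$$
*the forecast from $s$ satisfies*
$$|m_t-\tilde m_s|\le a,\qquad\|V_t-\tilde V_t\|\le4ae^{Lh}$$
*for all $t\in[s,s+h]\cap[0,T]$. If the input is a known SCS and the law reads only $Y_z$, then $\nu$ may be replaced by $N'_{zz}$.*

The proof is in Appendix A. It uses no Gaussian or mean-field approximation, and the first case holds for every input state.

## Chapter 4. Latency-Proof Emulation: Results

We now treat three measurement geometries, ending with the single probe used in [1]. We then apply the results to the two models studied there.

### 4.1 Isotropic Measurement

**Theorem 1.** *Let $B$ and $N$ be multiples of the identity. For every $J$, $\tau$, $T$, input state and law (3), a controller with latency $\tau$ reproduces the instantaneous protocol with the same probe, with zero error.*

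*Proof.* Take $(B',N')=(B,N)$. Then (7) holds with equality for every $G$, and the padding vanishes. Lemma 1 applies to any schedule $R$ with latency $\tau$. ∎

No forecast is needed here, and no run has to be rejected. Using (10) has the further benefit that the physical spin follows the logical one during the run. Known actuator imperfections, such as a staircase waveform, are absorbed into $G$ at no cost.

Isotropic measurement maps coherent states to coherent states [20], so it cannot produce the spin squeezing that single-axis measurement and feedback can [21]. To retain such effects we need the general case.

### 4.2 Arbitrary Three-Axis Measurement

**Theorem 2.** *Fix a three-axis probe $(B,N)$, a law (3), a latency $\tau>0$, an acquisition time $w>0$ and $0<\varepsilon\le1$. Consider the procedure that applies $e^{w\mathcal D_B/J}$ and then runs the instantaneous protocol with probe $(1+\varepsilon)(B,N)$. The controller of Chapter 3 reproduces it with error at most*
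$$31\,\lceil T/\tau\rceil\,e^{-cJ} \tag{12}$$
*for every $J$, $T$ and input state. Here $c>0$ is independent of $J$ and $T$. Explicitly,*
$$c=\frac{\delta^2e^{-4L\tau}}{400}\min\Big\{\frac1{12v},\frac\tau{3\nu},\frac1{36\gamma\tau}\Big\},\qquad\delta=\frac{\varepsilon}{3\sqrt\kappa},$$
*where $\kappa$ is the larger of the condition numbers of $B$ and $N$, and $L$ and $v$ are evaluated at $h=2\tau$.*

*Proof.* Let $A$ be $B$ or $N$, and let $d(G,I)\le\delta$. For any vector $u$,
$$|A^{1/2}G^Tu|\le|A^{1/2}u|+\delta\|A\|^{1/2}|u|\le(1+\varepsilon/3)\,|A^{1/2}u| .$$
Since $(1+\varepsilon/3)^2<1+\varepsilon$, (11) implies that (7) holds strictly until failure.

Introduce a comparison run that is identical up to the failure time, after which $G$ is frozen and $R=G^TV$. This continuation violates the latency constraint, but it is a well-defined solution of (1) and (8). It satisfies (7) throughout, so Lemma 1 identifies its output with the target.

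The real and comparison runs coincide on success and have the same probability of failure. That probability therefore bounds the error.

Apply Lemma 2 to each of the $\lceil T/\tau\rceil$ forecasts in the comparison run, with $h=2\tau$ and $a=\delta e^{-2L\tau}/20$. Outside the exceptional events,
$$d(V_t,\tilde V_j(t))\le\frac\pi2\cdot\frac\delta5<\frac\delta3,$$
so no failure occurs. A union bound gives (12). ∎

Because the bound is uniform over inputs entangled with a reference, it bounds half the diamond distance. It remains small for times exponential in $J$. For the master equation (5), the Hamiltonian is unchanged and $D$ is multiplied by $1+\varepsilon$.

Instability of the emulated model enters $c$ only through the fixed horizon $2\tau$. Each forecast starts afresh from the known $V$, so forecast errors do not accumulate.

### 4.3 A Single Fixed Probe

With one probe the transverse records do not exist. When the initial direction is known, the controller can manufacture them:
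$$dy_i=(Rm_0)_i\,dt+\sqrt{\mu/J}\,dW_i',\qquad i=x,y, \tag{13}$$
where the $W'_i$ are further private Brownian motions.

**Lemma 3.** *Start from the SCS along $m_0$, with a single probe $(B_z,N_z)$ and any adapted controller. Compare two runs. In the first, $x$ and $y$ probes with shot noise $\mu$ and backaction $1/4\mu$ are added. In the second, their records are replaced by (13). The error between the runs is at most*
$$\sqrt{T(1+\beta T)/4\mu},\qquad\beta=B_z+1/2\mu .$$

The proof is in Appendix B.

**Theorem 3.** *Fix a single probe $(B_z,N_z)$, a law (3) that reads only $Y_z$, a latency $\tau>0$ and $0<\varepsilon\le1$. For a known coherent input and $J\ge2$, a controller with latency $\tau$ reproduces the instantaneous protocol with single probe $(1+\varepsilon)(B_z,N_z)$, with error at most*
$$C\,\lceil T/\tau\rceil^{3/2}\sqrt{\ln J/J}. \tag{14}$$
*The constant $C$ is independent of $J$ and $T$.*

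*Proof.* Write $n=\lceil T/\tau\rceil$ and let $\mu\ge N_z$. Use the controller of Theorem 2, with $\tilde m_s=m_0$, for the probe
$$B=\operatorname{diag}(1/4\mu,\,1/4\mu,\,B_z),\qquad N=\operatorname{diag}(\mu,\mu,N_z).$$
Supply its transverse records by (13), and report only $Y_z$. Below, $C_1$ and $c_1$ are positive constants independent of $J$, $n$ and $\mu$. We make three comparisons.

1. By Lemma 3, replacing the synthetic records with real probes costs at most $C_1n/\sqrt\mu$.
2. The proof of Theorem 2 now applies without acquisition. We have $\kappa=4\mu B_z$ and $v=O(n)$, while $\gamma$ and $N'_{zz}$ are bounded uniformly in $\mu$. Passing to the instantaneous three-axis protocol therefore costs at most $31n\,e^{-c_1J/\mu n}$.
3. That protocol ignores its transverse records, so only their backaction $(1+\varepsilon)/4\mu$ matters. Lemma 3, with $\mu/(1+\varepsilon)$ in place of $\mu$, removes it at a cost of at most $2C_1n/\sqrt\mu$.

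Choose $\mu=c_1J/(n\ln J)$. The total is at most
$$3C_1n^{3/2}\sqrt{\ln J/c_1J}+31n/J,$$
which gives (14). If this choice has $\mu<N_z$, then (14) exceeds one for a sufficiently large $C$, and there is nothing to prove. ∎

The error vanishes for $T/\tau\ll(J/\ln J)^{1/3}$. This is far beyond the time of order $\ln J$ on which projection noise breaks the LMG symmetry or grows to macroscopic size in a chaotic top. The theorem therefore covers the statistics of both processes.

### 4.4 Emulation of the LMG and the Kicked Top

How much noise does the LMG emulator need even without latency? The following bound is a version of the information-disturbance tradeoff of [3,4,22].

Let $J\ge1$, and consider any constant law (3) whose average dynamics is the LMG Hamiltonian plus dephasing. Such dynamics preserves the identity operator. An antisymmetric part of $K$ in (4) would map the identity to a nonzero spin component, so $K$ is symmetric. The Hamiltonian then fixes $K$ to have the form (6).

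At efficiency $\eta$, the arithmetic-geometric mean and Hölder inequalities for Schatten norms give
$$\gamma=\frac{\operatorname{tr}N'^{-1}}{4\eta}+\operatorname{tr}KN'K\ \ge\ \frac{\|N'^{-1/2}\|_2\|N'^{1/2}K\|_2}{\sqrt\eta}\ \ge\ \frac{|k-c_0|+2|c_0|}{\sqrt\eta}\ \ge\ \frac k{\sqrt\eta}.$$
A single probe attains this floor with $c_0=0$ and $N_z=1/(2k\sqrt\eta)$.

For Theorem 2, add transverse probes of shot noise $\mu$ and the same efficiency. For Theorem 1, take $c_0=k/3$ and $N=N_0I$. Then $\gamma=3/(4\eta N_0)+\frac23k^2N_0$, whose minimum is $\sqrt2\,k/\sqrt\eta$. The results compare as follows.

| Protocol | Latency | Noise rate $\gamma$ | Error relative to (4) |
|---|---|---|---|
| Instantaneous QMF [4] | zero | $k/\sqrt\eta$ | zero |
| Uncompensated loop [1] | needs $\alpha\tau\ll1$ | n/a | persists as $J\to\infty$ |
| Theorem 1 | any | $\sqrt2\,k/\sqrt\eta$ | zero |
| Theorem 2 | any fixed | $(1+\varepsilon)(k/\sqrt\eta+1/2\eta\mu)$ | $O(Te^{-cJ})$ |
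| Theorem 3 | any fixed | $(1+\varepsilon)k/\sqrt\eta$ | $O(T^{3/2}\sqrt{\ln J/J})$ |

The spurious dissipation is now gone. For a unit vector $u$ we have $\|[\hat J_u,[\hat J_u,\hat S_x]]\|\le1$ and $\|[\hat J_u,[\hat J_u,\hat S_z^2]]\|\le4$. Equation (5) therefore gives
$$\frac{|\langle\hat H\rangle_T-\langle\hat H\rangle_0|}{J}\le\frac{\gamma T(\alpha+2k)}{2J}. \tag{15}$$

Take the parameters of [1]: $J=4\times10^6$, $T=1.5$ ms, $\alpha=2\pi\times6.25$ kHz and $k/(\alpha+k)=0.7$. For the exact protocol of Theorem 1, the right side of (15) is below $5\times10^{-5}(\alpha+k)/\sqrt\eta$ at any latency. The observed fall from the unstable fixed point to a stable one corresponds to $0.11(\alpha+k)$.

The classical orbits are recovered as well. For a known coherent input, apply Lemma 2 with $s=0$ and $h=T$. The vector $\tilde V_tm_0$ solves the undelayed equation $\dot n=(b+Kn)\times n$. The logical mean spin $V_tm_t$ converges to it in probability as $J\to\infty$, uniformly on $[0,T]$.

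For the kicked top, let $b$ and $K$ alternate between linear rotation and twisting. All three theorems apply, and the waiting gap inserted before each kick in [1] is unnecessary.

## Chapter 5. Summary and Outlook

Within the standard model of a continuously measured collective spin, latency need not distort an emulated Hamiltonian. It can be removed exactly with isotropic measurement, which for the LMG model costs a factor $\sqrt2$ in noise. For large $J$ it can be removed at arbitrarily small cost in noise, even with a single probe.

These statements have limits.

* The model omits photon scattering, inhomogeneous coupling and calibration errors. It treats the controller's calculation as exact and the record as continuous.
* The constants in Theorems 2 and 3 are not optimized, and they are too weak to certify a small error at $J=4\times10^6$. The numerical estimate above rests only on Theorem 1.
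* The logical state is delivered only after the final correction. Our results thus do not conflict with the known cost of delay in real-time regulation [9].
* The noise floor of Section 4.4 is proved only for linear Markovian laws.

The natural next test is to repeat the LMG experiment with an isotropic probe and the controller (8), while deliberately increasing the latency. Theorem 1 predicts that the statistics of the logical record will not change.

## Appendix A. Bounds on Forecast Errors

We prove Lemma 2. Throughout, $\chi$ is normalized and probabilities refer to $\mathbb P$.

### A.1 An Operator Inequality

Let $u$ be a unit vector, $0\le\lambda\le1$ and $E=e^{\lambda\hat J_u}$. We claim that
$$\mathcal D_BE\le\operatorname{tr}B\,(\lambda^2J^2+\lambda J)\,E. \tag{16}$$
By linearity it suffices to take $B=pp^T$ with $|p|=1$. Split $p$ into parts parallel and perpendicular to $u$. The commutation relations give $E^{1/2}\hat J_pE^{-1/2}=P+iQ$, where
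$$P=\big(p_\parallel+\cosh\tfrac\lambda2\,p_\perp\big)\cdot\hat{\mathbf J},\qquad Q=\sinh\tfrac\lambda2\,(u\times p)\cdot\hat{\mathbf J}.$$
Expanding the double commutator,
$$E^{-1/2}(\mathcal D_BE)E^{-1/2}=2Q^2+i[P,Q].$$
This has norm at most $(\cosh\lambda-1)J^2+\frac12J\sinh\lambda\le\lambda^2J^2+\lambda J$, which proves (16).

### A.2 Tracking the Body-Frame Spin

Consider an unknown input. Let $\lambda_t$ rise linearly from $0$ to $\lambda$ on $[s-w,s]$ and then stay constant. Put $E_t=e^{\lambda_t\hat J_u}$ and
$$Z_t=F_tX_t,\qquad F_t=\exp\Big(-J\int_{s-w}^t\dot\lambda\,u\cdot dr\Big),\qquad X_t=\operatorname{tr}(\chi E_t).$$
Then $Z_{s-w}=1$. From (1) and (2), $d\chi\,(u\cdot dr)=\frac12\{\hat S_u-m_u,\chi\}dt$. The drift of $Z$, divided by $F$, is the sum of three terms:

* from $X$: $\ J\dot\lambda\operatorname{tr}(\chi\hat S_uE)+J^{-1}\operatorname{tr}(\chi\,\mathcal D_{R^TBR}E)$;
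* from $F$: $\ \big(-J\dot\lambda m_u+\frac12J\dot\lambda^2\,u^TR^TNRu\big)X$;
* from their covariation: $\ -J\dot\lambda\big(\operatorname{tr}(\chi\hat S_uE)-m_uX\big)$.

The terms linear in $\dot\lambda$ cancel. By (16), the drift of $Z$ is at most $g_tZ$, where
$$g_t=\tfrac12J\nu\dot\lambda^2+\beta(J\lambda^2+\lambda).$$
The integral of $g$ up to time $s+h$ is at most $v(J\lambda^2+\lambda)$. Thus $Z_te^{-\int g}$ is a positive supermartingale.

For $t\ge s$, Jensen's inequality gives $Z_t\ge e^{J\lambda u\cdot(m_t-\bar m)}$, where $\bar m=(r_s-r_{s-w})/w$. The maximal inequality for supermartingales yields
$$\mathbb P\Big(\sup_{s\le t\le s+h}u\cdot(m_t-\bar m)\ge x\Big)\le e^{-J\lambda x+v(J\lambda^2+\lambda)}. \tag{17}$$

For a known SCS, instead use $Z_t=\operatorname{tr}(\chi e^{\lambda(\hat J_u-Ju\cdot m_0)})$ on $[0,T]$. The initial state is a product of $2J$ spins one-half, so Hoeffding's lemma gives $Z_0\le e^{J\lambda^2/4}$. Equation (16) again gives (17), now with $\bar m=m_0$ and $v=1/4+\beta T$.

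In both cases $v\ge1/4$; in the first this follows from $\nu\beta\ge1/4$. Take $x=a/\sqrt3$ and $\lambda=x/2v\le1$, and sum over the six signed coordinate directions. Projection onto the unit ball cannot increase the distance to $m_t$, so
$$\mathbb P\big(\sup|m_t-\tilde m_s|\ge a\big)\le6e^{x/2}e^{-Ja^2/12v}\le7e^{-Ja^2/12v}. \tag{18}$$

### A.3 Stability of the Forecast

Under $\mathbb P$, equations (2) and (8) give
$$dY=Vm\,dt+dM^Y,\qquad d\phi=\omega\,dt+dM^\phi,\qquad\omega=b(t,Y)+KVm.$$
The martingales $M^Y$ and $M^\phi$, started at time $s$, have covariance rates at most $N'/J$ and $D/J$. Writing $\tilde\omega$ for the angular velocity in (9),
$$d(\tilde V^TV)=\tilde V^T[\omega-\tilde\omega]_\times V\,dt+\tilde V^T[dM^\phi]_\times V+\tfrac12\tilde V^T[dM^\phi]_\times^2V. \tag{19}$$

A continuous martingale started at zero, with quadratic variation at most $q$, exceeds $x$ in modulus with probability at most $2e^{-x^2/2q}$. We apply this twice.

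* Each component of $M^Y$ has $q\le\nu h/J$. Hence $\sup|M^Y|\le ah$, except with probability $6e^{-Ja^2h/6\nu}$.
* Each of the nine entries of the matrix martingale in (19) has $q\le\gamma h/J$. Hence its norm stays below $a$, except with probability $18e^{-Ja^2/18\gamma h}$.

The last term of (19) integrates to norm at most $\gamma h/2J$. We may assume this is at most $a$, since otherwise the probability bound in Lemma 2 exceeds one.

Exclude these two events and that of (18), and let $f(t)=\sup_{s\le t'\le t}\|V_{t'}-\tilde V_{t'}\|$. Then
$$|Vm-\tilde V\tilde m_s|\le f+a,\qquad\sup|Y-\tilde Y|\le h(f+2a),\qquad|\omega-\tilde\omega|\le L(f+2a).$$
Integrating (19),
$$f(t)+2a\le4a+L\int_s^t(f+2a)\,dt',$$
and Grönwall's inequality gives $f\le4ae^{Lh}$. The three prefactors sum to $7+6+18=31$.

If the input is a known SCS and the law reads only $Y_z$, then $\nu$ enters only through the bound on $M^Y_z$, where $N'_{zz}$ suffices. ∎

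## Appendix B. Synthetic Transverse Records

We prove Lemma 3. Represent any excess $z$ backaction by a further probe whose record is discarded. Both conditional states are then pure.

Choose the reference measure under which the $z$ records and the processes $y_i-\int(Rm_0)_i\,dt$, for $i=x,y$, are Brownian motions. In each run the body-frame state vector obeys
$$d\psi=\sum_i\big(\hat L_i\,dW_i-\tfrac12\hat L_i^2\,dt\big)\psi,$$
with Hermitian $\hat L_i$ and standard Brownian motions $W_i$. The $z$ terms are common to the two runs, and $R$ is the same functional of the records and private noise in both.

The transverse terms are absent in the synthetic run $\psi_2$. In the real run $\psi_1$, the Girsanov shift of the reference measure subtracts a scalar from each measured operator, giving
$$\hat L_i=\tfrac12\sqrt{J/\mu}\,\big(R(\hat{\mathbf S}-m_0)\big)_i,\qquad i=x,y.$$

The common terms cancel in the Itô derivative of the overlap, leaving
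$$\frac d{dt}\mathbb E\langle\psi_2|\psi_1\rangle=-\frac12\sum_{i=x,y}\mathbb E\langle\hat L_i\psi_2|\hat L_i\psi_1\rangle. \tag{20}$$

In either run, the drift of $m$ is $-(\operatorname{tr}B_t\,I-B_t)m/2J$, where $B_t$ is the body-frame backaction matrix. Its norm is at most $\beta/2J$. Using $\hat{\mathbf S}^2=1+1/J$, the physical average satisfies
$$\big\langle|\hat{\mathbf S}-m_0|^2\big\rangle=2+\frac1J-2m_0\cdot\mathbb E_{\mathbb P}\,m_t\le\frac{1+\beta t}J .$$
By the Cauchy-Schwarz inequality, the modulus of (20) is at most $(1+\beta t)/8\mu$. Each vector has mean square norm one, so
$$\mathbb E\|\psi_1(T)-\psi_2(T)\|^2\le T(1+\beta T)/4\mu .$$

Viewed as square-integrable functions of the records and private noise, $\psi_1$ and $\psi_2$ purify the two outputs. The final rotation and the reported record are the same functionals in both runs. The trace distance between the outputs is therefore at most the square root of this bound. ∎
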